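# Reconstructing a semialgebraic set from the topology of its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the topological space underlying the real spectrum of a locally closed semialgebraic set determines the set up to semialgebraic homeomorphism, provided no local dimension equals 4, 5 or 6. In each of these three dimensions the same statement is equivalent to the smooth four-dimensional Schoenflies conjecture. For closed PL manifolds we determine exactly when the spectra are homeomorphic, in every dimension. The main tool is a rigidity theorem for arbitrary semialgebraic sets: a homeomorphism of spectra is automatically semialgebraic on every subset of codimension at least two.

## 1. Introduction

Let $\mathcal S(M)$ be the ring of continuous semialgebraic functions on a semialgebraic set $M\subset\mathbb R^m$. Write $\operatorname{Sp}(M)$ for its Zariski spectrum, regarded only as a topological space. If $M$ is locally closed, this is the constructible subset $\widetilde M$ of the real spectrum [CC]. In particular, the real spectrum of every finitely generated $\mathbb R$-algebra has this form. We write $M\cong N$ for "semialgebraically homeomorphic".

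Fernando's paper [F] belongs to a programme of recovering the geometry of $M$ from its spectrum. The basic question of that programme is whether all of it can be recovered. Say that $M$ is *determined by its spectrum* if $M\cong N$ for every semialgebraic set $N$ with $\operatorname{Sp}(N)$ homeomorphic to $\operatorname{Sp}(M)$.

### Previous results

The ring $\mathcal S(M)$ determines $M$ up to semialgebraic homeomorphism. This goes back to Schwartz; see [FG2, §1]. For the space $\operatorname{Sp}(M)$, the best result I know is due to Fernando and Gamboa [FG1, Theorem 3.1], [FG2, §1]: it determines $M$ up to *homeomorphism*. This is weaker. For compact polyhedra, semialgebraic and PL equivalence coincide [SY], and the Hauptvermutung is false [Mi].

For Zariski spaces of algebraic varieties, reconstruction theorems were proved by Kollár, Lieblich, Olsson and Sawin [KLOS] and extended by Castle and O'Gorman [CO]. They show that homeomorphisms are algebraic, in a suitable sense. The corresponding assertion for real spectra is false (Remark 6.3).

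### New results

**Theorem A.** *A locally closed semialgebraic set with no point of local dimension 4, 5 or 6 is determined by its spectrum.*

In dimensions at most 3 this is essentially the classical Hauptvermutung. The substance is in dimensions at least 7. There, for example, the spectrum distinguishes Milnor's homeomorphic polyhedra.

**Theorem B.** *For each $d\in\{4,5,6\}$ the following are equivalent.*

1. *Every smoothly embedded 3-sphere in $S^4$ bounds smooth balls (the Schoenflies conjecture).*
2. *Every locally closed semialgebraic set is determined by its spectrum.*
3. *The cube $[0,1]^d$ is determined by its spectrum.*

To my knowledge the conjecture is open. The exotic 4-spheres announced in 2026 do not settle it [X, §8], and we make no use of them.

A closed connected oriented PL 4-manifold $\Sigma$ is *invertible* if $\Sigma\#\Sigma'\cong S^4$ for some $\Sigma'$.

**Theorem C.** *Let $M,N$ be closed connected PL $n$-manifolds. If $n\ne4$, their spectra are homeomorphic if and only if $M$ and $N$ are PL homeomorphic. If $n=4$, their spectra are homeomorphic if and only if $N\cong M\#\Sigma$ with $\Sigma$ invertible.*

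The next theorem does not require local closedness.

**Theorem D.** *Let $M\subset\mathbb R^m$ and $N$ be semialgebraic sets, and let $h:M\to N$ be the restriction of a homeomorphism $\operatorname{Sp}(M)\to\operatorname{Sp}(N)$.*

*(a) Suppose $M$ is bounded and has local dimension at least 2 everywhere. For a dense open set of affine functions $a$ on $\mathbb R^m$, there is $\varepsilon>0$ such that $h$ is semialgebraic on $\{x\in M:|a(x)|<\varepsilon\}$.*

*(b) Suppose $M$ has local dimension at least 2 everywhere. The closed set $E(h)$ of points near which $h$ is not semialgebraic is totally disconnected.*

*(c) The map $h$ is semialgebraic on every semialgebraic set $Z\subset M$ with $\dim_pZ\le\dim_pM-2$ for all $p\in Z$.*

The condition in (c) is the one under which Fernando found infinite spectral fibers [F, Theorem 1.3]. The cause is the same: there are infinitely many directions from which to approach $Z$.

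Theorem D rests on the following relative of the fundamental theorem of projective geometry. It assumes no differentiability and no bound on degrees.

**Theorem E.** *Let $U\subset\mathbb R^n$ be open, $n\ge2$, and let $h:U\to\mathbb R^n$ be continuous and injective. Suppose that for every affine hyperplane $H$, some nonzero polynomial vanishes on $h(H\cap U)$. Then $h$ is Nash on a dense open subset of $U$.*

Here "Nash" means analytic and locally semialgebraic. I do not prove the full reconstruction statement for sets that are not locally closed. Remark 5.3 records what follows for them.

## 2. Preliminaries

We use standard semialgebraic geometry [BCR] freely. Recall that two coprime real polynomials in $n$ variables have a common real zero set of dimension at most $n-2$.

Call a homeomorphism $h:M\to N$ *constructible* if $h$ and $h^{-1}$ send semialgebraic subsets to semialgebraic subsets.

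**Lemma 2.1.** *A homeomorphism $\operatorname{Sp}(M)\to\operatorname{Sp}(N)$ restricts to a constructible homeomorphism $M\to N$. For locally closed sets, every constructible homeomorphism arises in this way.*

*Proof.* (Compare [FG2, §1].) The closed sets with quasi-compact complement are the sets $V(f_1,\dots,f_k)$. If such a set is nonempty, it contains a point of $M$, since otherwise $\sum f_i^2$ is a unit.

Conversely, let $p\in M$ and $\delta(x)=|x-p|$. If $f\in\mathcal S(M)$ vanishes at $p$, then $|f|^k\le\delta^2$ near $p$ for large $k$, so $\delta$ divides $f^k$. Hence $V(\delta)=\{p\}$.

Thus the points of $M$ are exactly the closed points with quasi-compact complement, and the homeomorphism maps $M$ onto $N$. It also preserves the sets $V(f_1,\dots,f_k)\cap M$. These are the closed semialgebraic subsets, and they generate the Boolean algebra of all semialgebraic subsets.

For locally closed $M$, the space $\operatorname{Sp}(M)$ is the space of prime filters of the lattice of closed semialgebraic subsets [CC]. This gives the converse. ∎

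We prove Theorem D for all constructible homeomorphisms. This class is stable under restriction to semialgebraic subsets.

**Lemma 2.2.** *Let $U\subset\mathbb R^n$ be open and semialgebraic. A continuous map $f:U\to\mathbb R^k$ whose graph lies in a semialgebraic set $G$ of dimension at most $n$ is semialgebraic.*

*Proof.* There are finitely many connected open cells, with dense union in $U$, over each of which $G$ is a finite disjoint union of graphs of continuous semialgebraic maps. On each cell $f$ is one of these maps. Take closures. ∎

The next lemma is a version of the classical argument for separately algebraic functions.

**Lemma 2.3.** *Let $U\subset\mathbb R^k$ be an open ball, $J$ an open interval, and $f:U\times J\to\mathbb R$ continuous. If all the functions $f(\cdot,s)$ and $f(u,\cdot)$ are semialgebraic, then $f$ is semialgebraic on $U\times I$ for some open interval $I\subset J$.*

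*Proof.* Let $\mu_e(u,w)$ be the vector of monomials of degree at most $e$ in $k+1$ variables. Let $V_e(s)$ be the span of the vectors $\mu_e(u,f(u,s))$, $u\in U$. For every $s$, some $V_e(s)$ is a proper subspace. For fixed $e$ this is a closed condition on $s$. By Baire's theorem it holds for one $e$ on a subinterval.

Choose $s_0$ in that subinterval maximizing $\dim V_e(s_0)$, and points $u_1,\dots,u_r$ giving a basis of $V_e(s_0)$. The same points give a basis of $V_e(s)$ for $s$ in an interval $I$ around $s_0$. Over $U\times I$, the graph of $f$ lies in
$$\{(u,s,w):s\in I,\ \mu_e(u,w)\in\operatorname{span}_i\,\mu_e(u_i,f(u_i,s))\}.$$
This set is semialgebraic, and each slice $s=\text{const}$ lies in an algebraic hypersurface. Apply Lemma 2.2. ∎

## 3. Proof of Theorem E

The hypothesis passes to open subsets, so it suffices to find one ball on which $h$ is semialgebraic. By invariance of domain, $h$ is an open embedding.

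Write $x=(z,x_n)$. For an affine function $a(z)=a_0+\sum_{i<n}a_iz_i$, let $H_a$ be its graph. Let $\mathcal P_D$ be the space of polynomials on $\mathbb R^n$ of degree at most $D$.

We choose equations $P_a$ for the images of the hyperplanes, prove that they are Lipschitz in $a$, and differentiate.

**Step 1: the equations.** For an open ball $B\subset U$, let $A(B,D)$ be the set of $a$ such that $H_a$ meets $B$ and a nonzero member of $\mathcal P_D$ vanishes on $h(H_a\cap B)$. By compactness of the unit sphere of $\mathcal P_D$, this set is closed in the open set $\{a:H_a\cap B\neq\emptyset\}$. By Baire's theorem some $A(B,D)$ has interior. Choose such a pair $(B,D)$ with $D$ minimal.

By Baire's theorem again, there is an interior point $a^0$ of $A(B,D)$ outside all $A(B',D-1)$, where $B'\subset U$ ranges over rational balls. Let $P^0\in\mathcal P_D\setminus\{0\}$ vanish on $h(H_{a^0}\cap B)$.

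For any nonempty relatively open $O\subset H_{a^0}\cap B$, no nonzero polynomial of degree less than $D$ vanishes on $h(O)$. Hence $P^0$ is irreducible of degree $D$, and $(\nabla P^0)\circ h\ne0$ on a dense open subset of $H_{a^0}\cap B$.

Fix a linear complement $\mathcal Q$ of $\mathbb RP^0$ in $\mathcal P_D$, and put $q=\dim\mathcal Q$. A nonzero member of $\mathcal Q$ is coprime to $P^0$, so it cannot vanish on $h(O)$, which has topological dimension $n-1$. Thus every $O$ contains $q$ points whose images are *unisolvent*, meaning that evaluation at them is an isomorphism $\mathcal Q\to\mathbb R^q$.

Since $n\ge2$, we can choose $r$ such that $H_{a^0}\cap B$ meets both $\{z_1<r\}$ and $\{z_1>r\}$. In $H_{a^0}\cap B$ choose two systems with unisolvent images:

- points $(z^k,a^0(z^k))$, $1\le k\le q$, in $\{z_1<r\}$;
- points $x^j$, $1\le j\le q$, in $\{z_1>r\}$, with $\nabla P^0(h(x^j))\ne0$.

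Let $W$ be a small ball around $a^0$. For $a\in W$, the points $h(z^k,a(z^k))$ remain unisolvent, with uniformly bounded inverse of the evaluation map. So there is a unique $P_a\in P^0+\mathcal Q$ vanishing on $h(H_a\cap B)$, and
$$\|P_a-P_b\|\le C\max_k\big|P_a\big(h(z^k,b(z^k))\big)\big|\qquad(a,b\in W).\tag{1}$$
In particular $P_a$ is continuous in $a$.

Being irreducible of degree $D$ is an open condition in $\mathcal P_D$. Shrinking $W$, we assume that all $P_a$ have this property.

**Step 2: monotone coordinates.** Put $y^j=h(x^j)$, and choose a vector $v_j$ transverse to $\{P^0=0\}$ at $y^j$. For small $\varepsilon$, the arc
$$\gamma_j(t)=h^{-1}(y^j+tv_j),\qquad|t|\le\varepsilon,$$
lies in $B\cap\{z_1>r\}$. Moreover, for $P$ near $P^0$, the function $P(y^j+tv_j)$ has exactly one zero $t_j(P)$ in $[-\varepsilon,\varepsilon]$.

The differential at $P^0$ of $P\mapsto(t_j(P))_j$ is
$$Q\mapsto\big(-Q(y^j)/\partial_{v_j}P^0(y^j)\big)_j .$$
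By unisolvence, the $t_j$ are smooth local coordinates on $P^0+\mathcal Q$. Write $t_j(a)=t_j(P_a)$. After shrinking $W$,
$$\|P_a-P_b\|\le C\max_j|t_j(a)-t_j(b)|.\tag{2}$$

The hypersurface $\{P^0=0\}$ has two local sides at $y^j$. Their preimages are connected, miss $H_{a^0}$, and have dense union in a neighbourhood of $x^j$. So these preimages lie on opposite sides of $H_{a^0}$.

After changing the sign of $v_j$ if necessary and shrinking $W$, the arc $\gamma_j$ therefore starts below and ends above every $H_a$, $a\in W$. It can meet $H_a$ only at the parameter $t_j(a)$. So it lies below $H_a$ before that parameter and above it afterwards.

Let $K$ be the compact projection of $\bigcup_j\gamma_j$ to $z$-space. We have shown that
$$a\le b\text{ on }K\quad\Longrightarrow\quad t_j(a)\le t_j(b)\text{ for all }j.\tag{3}$$

**Step 3: the Lipschitz estimate.** Call $a\in W$ *good* if $\|P_b-P_a\|=O(|b-a|)$ as $b\to a$. We show that every $a$ is good.

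Fix $a$ and $k$. The affine function $c(z)=z_1-z^k_1$ has a positive minimum on $K$. By (3), the functions $s\mapsto t_j(a+sc)$ are monotone. By Lebesgue's theorem they are all differentiable at almost every small $s$.

For such an $s$, put $a'=a+sc$. For $b$ near $a'$,
$$a'-C'|b-a'|\,c\ \le\ b\ \le\ a'+C'|b-a'|\,c\quad\text{on }K.$$
By (3) and (2), $a'$ is good.

The point $x=(z^k,a(z^k))$ lies on every $H_{a+sc}$. Let $e_n$ be the last coordinate vector, and consider the linear subspace
$$L=\{P\in\mathcal P_D:\ P(h(x+\delta e_n))=O(|\delta|)\text{ as }\delta\to0\}.$$
If $a'=a+sc$ is good, then $P_{a'}\in L$, because
$$P_{a'}(h(x+\delta e_n))=(P_{a'}-P_{a'+\delta})(h(x+\delta e_n)).$$
A subspace of a finite-dimensional space is closed. Letting $s\to0$ through good values gives $P_a\in L$.

This holds for every $k$, so (1) shows that $a$ is good.

The closed sets $\{a\in W:\|P_b-P_a\|\le\nu|b-a|\text{ for all }b\in W\}$, $\nu\in\mathbb N$, therefore cover $W$. By Baire's theorem we may replace $W$ by a smaller ball, with a different centre, on which $a\mapsto P_a$ is Lipschitz.

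**Step 4: differentiation.** This step imitates Kronecker's recovery of coordinates from a Chow form. By Rademacher's theorem, $a\mapsto P_a$ is differentiable almost everywhere. At a point $a$ of differentiability put $Q_i=\partial P_a/\partial a_i\in\mathcal Q$.

Let $x=(z,x_n)\in H_a\cap B$. Adding $s$ to $a_i$ and $-sz_i$ to $a_0$ keeps $x$ on the hyperplane. Differentiating in $s$ gives
$$Q_i(h(x))=z_i\,Q_0(h(x))\qquad(1\le i<n,\ x\in H_a\cap B).\tag{4}$$

The points of differentiability with $Q_0\ne0$ are dense in $W$. Otherwise the Lipschitz map $P_a$ would be independent of $a_0$ on some ball. Then two distinct parallel hyperplanes would contain the same point $\gamma_1(t_1(a))$.

Normalize the tuples $(Q_i)$ and pass to limits. For *every* $a\in W$ we obtain a nonzero tuple in $\mathcal Q^n$ satisfying (4). By unisolvence and (4), its first entry $Q_0$ is nonzero. It is coprime to $P_a$, so $Q_0\circ h\ne0$ on a dense subset of $H_a\cap B$.

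The graph of $z\mapsto h(z,a(z))$, for $(z,a(z))\in B$, thus lies in the closure of
$$\Big\{\Big(\tfrac{Q_1(y)}{Q_0(y)},\dots,\tfrac{Q_{n-1}(y)}{Q_0(y)},\,y\Big):\ P_a(y)=0,\ Q_0(y)\ne0\Big\}.$$
This set has dimension at most $n-1$. By Lemma 2.2, $h$ is semialgebraic on $H_a\cap B$ for every $a\in W$.

**Step 5: conclusion.** Choose distinct $a,b\in W$ whose hyperplanes meet at a point $p\in B$. Choose a vector $v$ parallel to $H_b$ but not to $H_a$. Near $p$, the map $h$ is semialgebraic on each hyperplane parallel to $H_a$ and on each line parallel to $v$. Apply Lemma 2.3 to its coordinates in turn. ∎

## 4. Proof of Theorem D

Theorem E allows infinitely many different algebraic branches. The next lemma shows that only finitely many occur near suitable level sets.

**Lemma 4.1.** *Let $V\subset\mathbb R^n$ be open and semialgebraic. Let $g:V\to\mathbb R$ be continuous, and Nash on a dense open set. Suppose that preimages of points and intervals are semialgebraic, and that all but finitely many level sets are nowhere dense. Then every open interval $J$ contains an open interval $I$ such that $g$ is semialgebraic on $g^{-1}(I)$.*

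*Proof.* Shrink $J$ to avoid the exceptional levels. Then $g$ is Nash with nonzero gradient on a dense open subset $\Omega$ of $g^{-1}(J)$.

Near each point of $\Omega$ we have $F(g(y),y)=0$ for an irreducible polynomial $F(t,y)$, unique up to a scalar. Only countably many nonproportional polynomials $F_i$ occur. Let $\Omega_i$ be the open set where $F_i$ occurs. Each $g(\Omega_i)$ is open.

If some open interval $I\subset J$ meets only finitely many $g(\Omega_i)$, the product of the corresponding $F_i$ vanishes on the graph of $g$ over $g^{-1}(I)$. Lemma 2.2 then finishes the proof.

Otherwise $\bigcup_{i\ge k}g(\Omega_i)$ is dense and open in $J$ for every $k$. For $i\ne j$, the set $\{F_i=F_j=0\}\subset\mathbb R^{n+1}$ has dimension at most $n-1$. So all but finitely many of its slices $t=\text{const}$ have dimension at most $n-2$. By Baire's theorem there is a $t$ that belongs to infinitely many $g(\Omega_i)$ and satisfies
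$$\dim\{y:F_i(t,y)=F_j(t,y)=0\}\le n-2\quad\text{for all }i\ne j.\tag{5}$$

Partition the semialgebraic set $g^{-1}(t)$ into finitely many connected Nash manifolds. If $t\in g(\Omega_i)$, then $\Omega_i$ meets a stratum of dimension $n-1$. By analytic continuation $F_i(t,\cdot)$ vanishes on that whole stratum. Two indices must give the same stratum, contradicting (5). ∎

**Lemma 4.2.** *Let $h:M\to N$ be constructible, where $M$ has local dimension at least 2 everywhere, and let $f\in\mathcal S(M)$. Every open interval contains an open interval $I$ such that $f\circ h^{-1}$ is semialgebraic on $h(f^{-1}(I))$.*

*Proof.* Triangulate $N$. Then triangulate $M$ compatibly with the preimages of the open simplices of $N$. Consider the open simplices $\sigma$ that are open subsets of $M$. Their union is dense. Each $h(\sigma)$ is an open subset of a simplex of the same dimension $n\ge2$. So we may view $h|_\sigma$ as a constructible homeomorphism between open subsets of $\mathbb R^n$.

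Its inverse sends hyperplane sections to nowhere dense semialgebraic sets, and these lie in algebraic hypersurfaces. By Theorem E the inverse is Nash on a dense open set. Hence Lemma 4.1 applies to $f\circ h^{-1}$ on $h(\sigma)$.

Treat the finitely many $\sigma$ in turn, shrinking the interval each time. Density and continuity give the conclusion. ∎

**Proof of (a).** Openness holds because $M$ is bounded. For density, let $W_0$ be a nonempty open set of affine functions. We construct $a_i$, $\varepsilon_i$ and $W_i$ for $i=1,\dots,m$.

Choose $a_i\in W_{i-1}$ with linear part independent of those of $a_1,\dots,a_{i-1}$. By Lemma 4.2, after adding a small constant to $a_i$, the function $a_i\circ h^{-1}$ is semialgebraic on $h(M\cap\{|a_i|<2\varepsilon_i\})$ for some $\varepsilon_i>0$. Put
$$W_i=\{a\in W_{i-1}:\ \sup_M|a-a_i|<\varepsilon_i\}.$$

Take $a\in W_m$ and $\varepsilon=\min_i\varepsilon_i$. All the $a_i\circ h^{-1}$ are semialgebraic on $h(M\cap\{|a|<\varepsilon\})$. The $a_i$ are affine coordinates on $\mathbb R^m$, so $h^{-1}$ is semialgebraic there.

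**Proof of (b).** We may assume $M$ bounded. By (a), a dense set of hyperplanes misses $E(h)$. Such hyperplanes separate any two points.

**Proof of (c).** Assume $M$ bounded, and triangulate its closure compatibly with $M$ and $Z$. Each open simplex $\tau\subset Z$ is a face of an open simplex $\sigma\subset M$ with $\dim\sigma\ge\dim\tau+2$.

Let $\lambda_1,\lambda_2$ be the barycentric coordinates of two vertices of $\sigma$ that are not vertices of $\tau$. On $\sigma$ put $\theta=\lambda_1/(\lambda_1+\lambda_2)$. Re-embed $\sigma$ as the graph of $\theta$, and apply (a) with an affine function close to $\theta-\frac12$. This gives an affine function $\ell$, with values in $(\frac14,\frac34)$ on $\sigma$, such that $h$ is semialgebraic on
$$S=\{x\in\sigma:\theta(x)=\ell(x)\}.$$

Any ball centred at a point of $\tau$ meets $\sigma$ in a convex set on which $\theta$ takes all values in $(0,1)$. So the ball meets $S$. Thus $\tau\subset\overline S$. By continuity, the graph of $h|_\tau$ is the part over $\tau$ of the closure of the graph of $h|_S$. It is therefore semialgebraic. ∎

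## 5. Reconstruction

We use the following results.

**(P1)** Finite families of compact semialgebraic sets can be triangulated. Semialgebraically homeomorphic finite families of compact polyhedra are PL homeomorphic [SY], [Sh, Theorem 1.1]. So *ball*, *sphere*, *manifold* and *link* make sense for compact semialgebraic sets. These words have their PL meaning below, unless qualified by "topological".

**(P2)** The closure of the complement of a $d$-ball in a $d$-sphere is a ball (Newman; see [RS, Chapter 3]). By coning, a semialgebraic homeomorphism between the boundaries of two $d$-balls, or between $(d-1)$-balls in those boundaries, extends to the $d$-balls.

**(P3)** For $d\ge5$, a closed $d$-manifold homotopy equivalent to $S^d$ is a sphere (Smale; see [RS], and [Sm], [KM] with smoothing theory for $d=5$). By (P2), a compact contractible $d$-manifold bounded by a sphere is then a ball.

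**(P4)** PL and smooth classification agree in dimension 4. Every homotopy 4-sphere bounds a compact contractible 5-manifold [KM].

Let $(S_d)$ be the statement that every PL $(d-1)$-sphere in $S^d$ divides it into two balls. It is true for $d\le3$ (Alexander).

We recall two standard reductions; compare [RS, Chapter 3]. If $(S_{d-1})$ holds, then inspection of links shows that both sides are manifolds. For $d\ge 3$ they are contractible, by van Kampen's theorem and Mayer–Vietoris. So by (P3), $(S_4)$ implies $(S_d)$ for every $d$.

For $d=4$, capping off the two sides gives $\Sigma,\Sigma'$ with $\Sigma\#\Sigma'\cong S^4$, and every such pair arises in this way. So $(S_4)$ says that every invertible $\Sigma$ is $S^4$. By (P4), this is equivalent to the smooth Schoenflies conjecture.

**Lemma 5.1.** *Let $K$ be a finite simplicial complex and $h:|K|\to Y$ a constructible homeomorphism. If $h(\sigma)$ is a ball for every closed simplex $\sigma$, there is a semialgebraic homeomorphism $g:|K|\to Y$ with $g(\sigma)=h(\sigma)$ for all $\sigma$.*

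*Proof.* By invariance of domain, the boundary of $h(\sigma)$ is $h(\partial\sigma)$. Construct $g$ over successive skeleta using (P2). ∎

**Proposition 5.2.** *Let $\Delta$ be a closed $d$-simplex and $h:\Delta\to Y$ a constructible homeomorphism. Then $Y$ is a ball in each of these cases:*

*(i) $(S_k)$ holds for all $k\le d$;*

*(ii) $d\ge6$ and $h(\partial\Delta)$ is a sphere.*

*Proof.* (i) Induct on $d$, the case $d=0$ being trivial. Triangulate $Y$, and then triangulate $\Delta$ compatibly with the preimages of the simplices of $Y$. By induction, simplices of dimension less than $d$ have balls as images.

Let $\sigma$ be a $d$-simplex. By Lemma 5.1, $h(\partial\sigma)$ is a sphere. The set $h(\sigma)$ lies in a $d$-simplex of $Y$, which we embed in $S^d$. By invariance of domain, $h(\sigma)$ is one of the two closed sides of $h(\partial\sigma)$. By (P1) and $(S_d)$ it is a ball. Lemma 5.1 now gives $Y\cong\Delta$.

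(ii) Triangulate $Y$ compatibly with $h(\partial\Delta)$. By Theorem D(b), every open simplex of positive dimension contains a point outside $h(E(h))$. Near that point $Y$ is a manifold. The local PL type is constant along an open simplex, so $Y$ is a manifold away from its vertices.

The link $L$ of a vertex $v$ is therefore a compact $(d-1)$-manifold, whose boundary is the link of $v$ in $h(\partial\Delta)$. The homotopy type of a punctured conical neighbourhood is a topological invariant, and $Y$ is a topological ball. So there are two possibilities.

- If $v\notin h(\partial\Delta)$, then $L$ is closed and homotopy equivalent to $S^{d-1}$.
- If $v\in h(\partial\Delta)$, then $L$ is contractible and $\partial L$ is a sphere.

Since $d-1\ge5$, (P3) shows that $L$ is a sphere or a ball. Thus $Y$ is a contractible manifold bounded by a sphere. By (P3) it is a ball. ∎

**Proof of Theorem A, and of (1)⇒(2) in Theorem B.** Lemma 2.1 gives a constructible homeomorphism $h:M\to N$. In particular $N$ is locally compact. If the sets are not compact, pass to their semialgebraic one-point compactifications [BCR, 2.5.9]. The extension of $h$ is still constructible.

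Triangulate the source, with the added point, if any, as a vertex. By Lemma 5.1 it suffices to show that every closed simplex has a ball as image. If $(S_4)$ holds, this follows from Proposition 5.2(i).

Under the hypothesis of Theorem A, let $\sigma$ be a maximal simplex, of dimension $n$. Then $n\le3$ or $n\ge7$. If $n\le3$, Proposition 5.2(i) applies to $\sigma$ and its faces.

Let $n\ge7$. By Theorem D(c), $h$ is semialgebraic on the faces of dimension at most $n-2$. Each facet has dimension at least 6, so its image is a ball by Proposition 5.2(ii). By Lemma 5.1, $h(\partial\sigma)$ is a sphere. A second application of Proposition 5.2(ii) shows that $h(\sigma)$ is a ball. ∎

**Proof of the "only if" parts of Theorem C.** Let $h:M\to N$ be constructible. The case $n\le3$ is contained in Theorem A.

Let $n\ge5$. Apply Theorem D(a) in charts. Each point lies in the interior of a small simplex bounded by hyperplanes that miss $E(h)$. So the compact set $E(h)$ is covered by the interiors of finitely many balls $B_1,\dots,B_k$ whose boundaries miss $E(h)$.

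The set $h(B_1)$ is a manifold bounded by a sphere, because $N$ is a manifold and $h$ is semialgebraic near $\partial B_1$. It is contractible, hence a ball by (P3). Using (P2), replace $h|_{B_1}$ by a semialgebraic homeomorphism with the same image and boundary values.

The new map is constructible, with exceptional set $E(h)\setminus B_1$. Repeat with $B_2,\dots,B_k$. The final map is locally semialgebraic, hence semialgebraic by compactness. Apply (P1).

Let $n=4$. Triangulate as in the proof of Proposition 5.2(i). Simplices of dimension at most 3 have balls as images. For a 4-simplex $\sigma$, the set $h(\sigma)$ is one side of a 3-sphere in $S^4$. So it is an invertible manifold $\Sigma_\sigma$ with an open ball removed.

In each $h(\sigma)$, keep a collar of the boundary and replace the rest by a ball. The coning argument of Lemma 5.1 identifies the resulting manifold with $M$. Hence $N$ is the connected sum of $M$ with the $\Sigma_\sigma$, suitably oriented. Invertibility is preserved by connected sums and by reversal of orientation. ∎

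## 6. The exceptional dimensions

We carry out Mazur's infinite swindle [Ma] inside a region too thin for semialgebraic sets to detect it.

Let $X=[0,1]^d$. For integers $i\ge2$ put
$$R_i=\{x:\ 0<x_1\le1/i,\quad 0<x_{j+1}\le x_j^i\ \ (1\le j\le d-2),\quad 0\le x_d\le x_{d-1}^i\}.$$
These sets decrease and shrink to the origin. The two *parts* of $R_i$ are $R_i\cap\{x_d>0\}$ and $R_i\cap\{x_d=0\}$.

**Lemma 6.1.** *If $A\subset X$ is semialgebraic and $i$ is large, each part of $R_i$ is contained in $A$ or disjoint from $A$.*

*Proof.* Let $F\ne0$ be a polynomial of degree $D$. Order exponents lexicographically, starting from the last coordinate. Let $\alpha$ be the least exponent in $F$, let $\beta$ be another, and let $j$ be the last index at which they differ.

On $R_i\cap\{x_d>0\}$ we have $x^{\beta-\alpha}\le x_1$ if $j=1$, and
$$x^{\beta-\alpha}\le x_j\,x_{j-1}^{-D}\le x_{j-1}^{\,i-D}$$
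if $j>1$. Both bounds are at most $1/i$ when $i>D$. So $F$ has constant sign on this part for large $i$. On the other part, apply the same argument to $F(x_1,\dots,x_{d-1},0)$, unless that polynomial is zero. ∎

**Proposition 6.2.** *Let $\Sigma$ be invertible and $d\in\{4,5,6\}$. There are a compact semialgebraic set $Y$ and a constructible homeomorphism $h:Y\to X$ such that:*

- *if $d=4$, then $Y=X\#\Sigma$ and $h$ is the identity on the boundary;*
- *if $d=5$, then $Y$ is a manifold with boundary $\Sigma$;*
- *if $d=6$, then the link of some point of $Y$ is a manifold with boundary $\Sigma$.*

*Proof.* **Blocks.** For $t\in[i,i+1]$ set
$$e_t(x)=(i+1-t)x^i+(t-i)x^{i+1}.$$
For $0<x<1$ this is continuous and strictly decreasing in $t\in[2,\infty)$.

Let $T_i=[i,i+1]\times[0,1]^3$ if $d=4$, and $T_i=[i,i+1]\times[0,1]^4$ otherwise, with coordinates $(t,w)$. Define $Q_i\subset X$ by the following parametrizations.

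- For $d=4$: $x_1=1/t$, and $x_{j+1}=\frac12(1+w_j)e_t(x_j)$ for $j=1,2,3$.
- For $d=5$: the same formulas, together with $x_5=w_4e_t(x_4)$.
- For $d=6$, with an extra parameter $r\in[0,1]$: $x_1=r/t$, $x_2=e_t(x_1)$, $x_{j+2}=\frac12(1+w_j)e_t(x_{j+1})$ for $j=1,2,3$, and $x_6=w_4e_t(x_5)$.

Away from the origin, the parameters are recovered continuously from $x$. So $Q_i$ is a semialgebraic copy of $T_i$ if $d\le5$, and of the cone on $T_i$, with vertex $0$, if $d=6$. We have $Q_i\subset R_i\cup\{0\}$. Consecutive blocks meet in their common face. Other pairs meet at most in $0$.

The double block $D_i=Q_i\cup Q_{i+1}$ is a $d$-ball. Its *floor* is $D_i\cap\{x_d=0\}$, which is empty for $d=4$. Its *rim* is the closure of the rest of $\partial D_i$. The rim is the whole boundary for $d=4$ and a $(d-1)$-ball otherwise. The complement of the rim in $D_i$ is open in $X$.

**Modified blocks.** Choose $\Sigma'$ with $\Sigma\#\Sigma'\cong S^4$. Put $\Sigma_i=\Sigma$ for even $i$ and $\Sigma_i=\Sigma'$ for odd $i$. These are homotopy spheres. By (P4), $\Sigma_i$ bounds a compact contractible 5-manifold $W_i$. Using coherent orientations, define $Q_i^+$ as follows.

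- For $d=4$, it is the interior connected sum $T_i\#\Sigma_i$.
- For $d=5$, it is the boundary connected sum $T_i\,\natural\,W_i$, along a 4-ball in the interior of the face $w_4=0$.
- For $d=6$, it is the cone on $T_i\,\natural\,W_i$.

Then $D_i^+=Q_i^+\cup Q_{i+1}^+$ is a ball. For $d=4$ this follows from $\Sigma\#\Sigma'\cong S^4$. For $d=5$ it is a contractible manifold with boundary $\Sigma\#\Sigma'$, so (P3) applies. For $d=6$ it is the cone on that 5-ball.

The rim of $D_i$ lies unchanged in $\partial D_i^+$. By (P2) there is a semialgebraic homeomorphism
$$\varphi_i:D_i^+\to D_i$$
that is the identity on the rim. It maps the closure of the rest of $\partial D_i^+$, which we call the floor of $D_i^+$, onto the floor of $D_i$. The floors of the modified double blocks agree on overlaps.

**The swindle.** Let $Y$ be $X$ with only $Q_2$ replaced by $Q_2^+$. This is a finite gluing along closed semialgebraic subsets, so $Y$ is a compact semialgebraic set. Let $Z$ be the set obtained from $X$ by replacing every $Q_i$ with $Q_i^+$.

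The maps $\varphi_2,\varphi_4,\dots$, extended by the identity, give a bijection $\alpha:Z\to X$. The maps $\varphi_3,\varphi_5,\dots$ likewise give a bijection $\beta:Z\to Y$. Put $h=\alpha\circ\beta^{-1}$. It has these properties:

1. It fixes $0$ and is the identity on the closure of the complement of the blocks.
2. It is continuous and semialgebraic on each of $Q_2^+,Q_3,Q_4,\dots$.
3. For $j\ge4$, it maps $Q_j$ into $Q_{j-2}\cup\dots\cup Q_{j+2}$. For $y\in Q_j$, we have $y_d=0$ if and only if $h(y)_d=0$.

The blocks are locally finite away from $0$ and shrink to $0$. So $h$ is continuous, and by compactness it is a homeomorphism.

**Constructibility.** Let $A\subset X$ be semialgebraic, and choose $i$ as in Lemma 6.1. The map $h$ is semialgebraic on
$$C=\{0\}\cup Q_2^+\cup Q_3\cup\dots\cup Q_{i+1}.$$
Regard $Y\setminus C$ as a subset of $X$. For $y\in Y\setminus C$, either $h(y)=y$, or $y$ and $h(y)$ lie in the same part of $R_i$. Hence
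$$y\in A\iff h(y)\in A\qquad(y\in Y\setminus C).\tag{6}$$
So $h^{-1}(A)$ is semialgebraic.

Given a semialgebraic set $A'\subset Y$, apply (6) to $A=A'\setminus Q_2^+$. It gives $h(A')=h(A'\cap C)\cup(A\setminus h(C))$, which is semialgebraic.

**Identification of $Y$.** For $d=4$, the blocks lie in the interior of $X$, and $Y=X\#\Sigma$. For $d=5$, we have $Y=X\,\natural\,W_2$, with boundary $\Sigma$.

For $d=6$, the set $Y$ is $X$ with the cone on $W_2$ attached along the cone on a 4-ball. The latter cone lies in $\partial X$ and has vertex $0$. So the link of $0$ in $Y$ is the boundary connected sum of a 5-ball with $W_2$. Its boundary is $\Sigma$. ∎

**End of the proof of Theorem B.** We proved (1)⇒(2) in §5, and (2)⇒(3) is trivial. If (1) fails, choose an invertible $\Sigma\not\cong S^4$. By (P1), the set $Y$ of Proposition 6.2 is not semialgebraically homeomorphic to a cube. By Lemma 2.1, its spectrum is homeomorphic to that of $[0,1]^d$. So (3) fails. ∎

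**End of the proof of Theorem C.** Only the "if" part for $n=4$ needs proof. Embed $[0,1]^4$ in $M$, and extend the map of Proposition 6.2 by the identity. This gives a constructible homeomorphism $M\#\Sigma\to M$. Apply Lemma 2.1. ∎

**Remark 6.3 (sharpness of Theorem D).** For any $d\ge2$, form blocks by the pattern used for $d=5$. On each block choose a semialgebraic self-homeomorphism that moves a point of the facet $x_d=0$ and fixes the other facets pointwise. Extend by the identity. The argument above shows that the resulting map is constructible. The set of points it moves in $\{x_d=0\}$ has infinitely many components, so it is not semialgebraic there. Thus $E(h)$ can be nonempty, and Theorem D(c) fails in codimension one.

**Remark 5.3 (complement to §5: other sets and rings).** For arbitrary $M$, let $M_{\rm lc}$ be its open dense locally compact part. The complement has local codimension at least two [F, Corollary 2.2]. By Theorem D(c), every homeomorphism of spectra restricts to a semialgebraic homeomorphism $M\setminus M_{\rm lc}\to N\setminus N_{\rm lc}$. If no local dimension is 4, 5 or 6, the proof of Theorem A also gives $M_{\rm lc}\cong N_{\rm lc}$. I do not claim that these two maps can be made to glue.

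For rings of *bounded* semialgebraic functions, a homeomorphism of spectra restricts to a homeomorphism between $M$ and $N$ with their finitely many endpoints removed [FG2, §1]. This restriction preserves zero sets, as in Lemma 2.1, so it is constructible. The results of §§4–5 therefore apply to it.
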